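\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\sv{\mathcal V}

\begin{document}

\title[Rigidity of two-dimensional Coxeter groups]{A short proof of the rigidity of two-dimensional Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Coxeter system is {\it two-dimensional} when any three of its generators generate an infinite group. Bahls showed that the diagram of such a system is determined, up to diagram twisting, by the group and its set of reflections. We give a short proof which uses only basic properties of walls in the Davis complex. An achordal circuit of one diagram traces a loop in the Davis complex of the other system, and a periodic billiard path in this loop shows that the circuit keeps its cyclic order. The rest is elementary graph theory.
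\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a {\it Coxeter system}. Thus $S$ is a finite set of involutions generating $W$, and if $m_{st}$ denotes the order of $st$, the relations $(st)^{m_{st}}=1$ with $m_{st}<\infty$ present $W$. For $U\subseteq S$ we write $W_U=\langle U\rangle$, and when this group is finite we write $\Delta_U$ for its longest element. The system is {\it two-dimensional} if $W_U$ is infinite whenever $|U|\geq 3$.

The {\it diagram} $\sv$ of $(W,S)$ has vertex set $S$, and has an edge $[st]$ labeled $m_{st}$ for each pair $s\neq t$ with $m_{st}<\infty$. We call an edge {\it odd} or {\it even} according to its label. A {\it reflection} is a conjugate of an element of $S$. One says that $(W,S)$ is {\it reflection rigid} if every system $(W,S')$ having the same reflections has a diagram isomorphic to $\sv$.

Reflection rigidity can fail because of the following operation, introduced by Brady, McCammond, M\"uhlherr, and Neumann \cite{BMMN}. Let $T,U\subseteq S$ be disjoint, with $W_U$ finite, and assume that each neighbor of $T$ outside $T\cup U$ commutes with all of $U$. By \cite[Theorem~4.5]{BMMN}, conjugating the elements of $T$ by $\Delta_U$ produces a new Coxeter generating set. It has the same reflections, and its diagram comes from $\sv$ by moving the end $u$ of each edge $[tu]$ ($t\in T$, $u\in U$) to $\Delta_Uu\Delta_U$. This is a {\it diagram twist}.

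We shall only need the case in which $U$ is the pair of ends of an odd edge $e$, and $T$ is a union of components of $\sv\setminus U$. Here $\Delta_U$ exchanges the two ends, and we speak of {\it twisting $T$ along $e$}. Performing this twist twice restores $S$.

Our purpose is to give a new proof of the main theorem of \cite{Ba}.

\begin{theorem}[Bahls] \label{main}
Every two-dimensional Coxeter system $(W,S)$ is reflection rigid up to diagram twisting. In other words, if $(W,S')$ is any Coxeter system with the same reflections, then finitely many twists turn the diagram of $(W,S)$ into a diagram isomorphic to that of $(W,S')$.
\end{theorem}

Equivalently, $S$ can be carried to $S'$ by twists followed by an automorphism of $W$. The automorphism is unavoidable, as the generating sets $\{s,t\}$ and $\{s,tst\}$ of the dihedral group of order $10$ show.

A connected diagram is {\it odd-edge-connected} if it cannot be disconnected by deleting one vertex, or by deleting the two ends of an odd edge. We also recover the second theorem of \cite{Ba}.

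\begin{theorem}[Bahls] \label{edgeconnected}
A two-dimensional Coxeter system whose diagram is odd-edge-connected is reflection rigid.
\end{theorem}

M\"uhlherr and Weidmann \cite{MuWe} had earlier treated diagrams with no label $2$. Bahls' proof follows cancellation in words. It uses Brink's description of centralizers and an induction on the length of a circuit with many cases, and it appeals to splitting theory at cut vertices and for free products. For related results see \cite{Ho}, \cite{We}, and the survey \cite{Mu}, which announces work of Caprace covering the two-dimensional case. Today Theorem~\ref{main} also follows by combining the angle-deformations of Marquis and M\"uhlherr \cite{MaMu} with Fioravanti's proof of the Twist Conjecture \cite{Fi}, which in turn rests on \cite{CaMu} and \cite{CaPr}.

The proof below uses none of these results, and no other rigidity theorem. It treats circuits of all lengths at once. It does not attempt the finer control of conjugating elements found in \cite{Ba} and \cite{Fi}, which Theorem~\ref{main} does not require.

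Several ideas are borrowed. The plan of matching edges, then achordal circuits, and then whole diagrams is that of \cite{Ba}, and such circuits are already central in \cite{MuWe}. Studying the generators of one system through their walls in the Davis complex of the other is a method of \cite{ChDa}, \cite{MuWe}, and \cite{CaPr}. Loops similar to ours appear for Artin groups as ``cycles of standard trees'' (see \cite{Sa}). Section~4 is in the spirit of Whitney's work on bijections which preserve circuits \cite{Wh}. The new ingredient is the argument of Section~3, which applies the classical unfolding of billiard paths in one Davis complex and reads the outcome in the other.

\section{Circuits and walls}

Throughout, $(W,S)$ and $(W,S')$ are as in Theorem~\ref{main}, with diagrams $\sv$ and $\sv'$. In this section we match the edges of $\sv$ with those of $\sv'$, and state that the matching respects the cyclic order on each achordal circuit. We prove that statement in Section~3. In Section~4 we twist until the matchings of the various circuits fit together.

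The {\it Davis complex} $\Sigma$ of $(W,S)$ has vertex set $W$, a $1$-cell of length one joining $w$ to $ws$ for each $s\in S$, and a regular Euclidean $2m_{st}$-gon filling each coset $wW_{\{s,t\}}$ with $s\neq t$ and $m_{st}<\infty$. We call these polygons {\it cells}, and $m_{st}$ the {\it label} of the cell. We take two standard facts from \cite{Mo} and \cite[Chapters~5, 7, and~12]{Da}.

\vskip 2mm
\noindent 1. \ The complex $\Sigma$ is locally finite and CAT(0), and $W$ acts on it properly by isometries. In particular, finite subgroups have fixed points, and fixed sets are convex.

\vskip 2mm
\noindent 2. \ The complement of the fixed set $M_r$ of a reflection $r$ has two components, which $r$ exchanges. We call $M_r$ a {\it wall}, and these open components its {\it half-spaces}.
\vskip 2mm

The $1$-cell from $w$ to $ws$ meets exactly one wall, that of $wsw^{-1}$, and does so at its midpoint. A {\it spoke} is a segment joining the center of a cell to the midpoint of one of its $1$-cells. If that $1$-cell joins $w$ to $ws$, the spoke has {\it type} $s$. Types are invariant under $W$, and a spoke in $M_r$ has type conjugate to $r$. A cell with label $m$ has $2m$ spokes, whose types alternate. Its stabilizer is dihedral of order $2m$, and each of the $m$ reflections in the stabilizer fixes one pair of opposite spokes. No other wall meets the cell.

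Thus a wall is a union of spokes, or a single midpoint. Being convex, it is a tree, and every center on it has valence two. The intersection of two distinct walls $M_r$, $M_t$ is convex and consists of centers. It is therefore a single center if $rt$ has finite order, and is empty otherwise. In the first case the two components of $M_r\setminus M_t$ lie in opposite half-spaces of $M_t$.

\begin{lemma} \label{twodim}
The system $(W,S')$ is two-dimensional.
\end{lemma}

\begin{proof}
A finite subgroup $F$ of $W$ fixes a point of $\Sigma$, so it lies in a group generated by at most two reflections. In the geometric representation $V$ of $(W,S')$, the space $(1-r)V$ is a line for each reflection $r$. Since $1-rw=(1-w)+(1-r)w$, the spaces $(1-w)V$ with $w\in F$ span a space of dimension at most two. But three distinct elements of $S'$ give three independent lines.
\end{proof}

The two systems now play symmetric roles. We write $\Sigma'$ for the Davis complex of $(W,S')$, and $M'_r$ for its walls.

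In either complex, the stabilizer of a center fixes no other point, and points other than centers have stabilizers of order at most two. So in either complex the centers correspond bijectively to the maximal finite subgroups of $W$ of order greater than two. The orbits of centers correspond to the edges of the diagram. We obtain a label-preserving bijection
$$\phi: \{\text{edges of }\sv\}\longrightarrow\{\text{edges of }\sv'\}.$$
Explicitly, if $e=[st]$, then $s$ and $t$ fix a unique center $p_e\in\Sigma'$, and the ends of $\phi(e)$ are the two types of spokes at $p_e$.

A {\it circuit} in a diagram is a simple closed path, and it is {\it achordal} if no edge of the diagram joins two nonconsecutive vertices of it. Let $s$ be a vertex of an achordal circuit $C$ of $\sv$, and let $e$, $f$ be the edges of $C$ at $s$. The distinct centers $p_e$ and $p_f$ are joined by a unique arc in the tree $M'_s$. This arc is a union of spokes, and we call it the {\it side} belonging to $s$.

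\begin{theorem} \label{cmatch}
Let $C$ be an achordal circuit of $\sv$. For each vertex $s$ of $C$, all spokes of the side belonging to $s$ have the same type $\phi_C(s)\in S'$. For each edge $[st]$ of $C$, the vertices $\phi_C(s)$ and $\phi_C(t)$ are the two ends of $\phi([st])$.
\end{theorem}

The only information about $\Sigma$ that the proof will use is contained in the next lemma.

\begin{lemma} \label{together}
Let $r,t,t'$ be reflections in a common finite subgroup, with $t,t'\neq r$. Let $g\in W$ have infinite order and commute with $r$. Then for all large $j$, the wall $M_t$ separates the vertices $g^{-j}$ and $g^j$ of $\Sigma$ if and only if $M_{t'}$ does.
\end{lemma}

\begin{proof}
Both $M_t$ and $M_{t'}$ meet $M_r$ in the same center $c$. The points $g^jc$ ($j\in\mathbb Z$) lie on $M_r$ and are distinct, since the action is proper. The walls $g^{-j}M_t$ are distinct too, since $g^{-j}M_t\cap M_r=\{g^{-j}c\}$. A fixed path from the vertex $1$ to $c$ meets only finitely many of them. So for large $|j|$, the points $g^j$ and $g^jc$ lie in the same half-space of $M_t$. The same holds for $M_{t'}$. Finally, each of these two walls separates $g^{-j}c$ from $g^jc$ exactly when $c$ separates these points in the tree $M_r$.
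\end{proof}

\section{Unfolding a given circuit}

Fix an achordal circuit $C$ of $\sv$, with vertices $s_1,\dots,s_k$ indexed cyclically. Let $\sigma_i\subseteq M'_{s_i}$ be the side belonging to $s_i$, and let $\gamma=\sigma_1\cup\dots\cup\sigma_k$. We call the ends of the sides the {\it corners} of $\gamma$.

The wall $M'_{s_i}$ meets each of $M'_{s_{i-1}}$ and $M'_{s_{i+1}}$ only at an end of $\sigma_i$. As $C$ is achordal, it misses the walls of the other vertices of $C$. Hence $\gamma$ is a simple closed curve and $\gamma\cap M'_{s_i}=\sigma_i$. Since $\gamma\setminus\sigma_i$ is connected, there is a half-space $H_i$ of $M'_{s_i}$ such that
\begin{equation} \label{convex}
\gamma\setminus\sigma_i\subseteq H_i .
\end{equation}

Our billiard paths will run alongside walls, so as to avoid the corners. Let $H$ be a half-space of a wall $M'_r$. Push the wall a distance $1/4$ into $H$, within each cell and $1$-cell that it meets, and call the result $L$ the {\it rail} of $H$. The rail is homeomorphic to $M'_r$, so it is a tree. In a cell with label $m$ met by $M'_r$, it is a chord parallel to the wall. This chord crosses in turn the $m-1$ spokes pointing into $H$, at interior points, and meets no other spoke. The group $W$ permutes the rails, and an element preserving $L$ preserves $M'_r$ and so commutes with $r$. We record two properties.

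\vskip 2mm
\noindent (R1) \ {\it A wall meets $L$ in at most one point.} Indeed, a wall $M'_t$ can meet $L$ only if $t\neq r$, and then only in the one cell whose center is $M'_t\cap M'_r$.

\vskip 2mm
\noindent (R2) \ {\it A rail which meets one side of $\gamma$ meets another.} Indeed, a side meets $L$ if and only if it contains a spoke leading from $M'_r$ into $H$, and this happens if and only if exactly one of its two ends lies in $H$. The number of such sides is even.
\vskip 2mm

\begin{lemma} \label{billiard}
Let $L$ be a rail meeting $\sigma_i$. There is a path $(w_n)_{n\in\mathbb Z}$ in the $1$-skeleton of $\Sigma$, with $w_0=1$ and $w_1=s_i$, which has the following properties. Here $t_n=w_{n+1}w_n^{-1}$ is the reflection whose wall is crossed at step $n$.

\vskip 2mm
\noindent {\rm 1.} \ For some $N\geq1$, the element $g=w_N$ preserves $L$, and $w_{n+N}=gw_n$ for all $n$.

\vskip 2mm
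\noindent {\rm 2.} \ Each wall $M'_{t_n}$ meets $L$ in a point $q_n$. The points $q_n$ are distinct and lie in order along a line in the tree $L$.

\vskip 2mm
\noindent {\rm 3.} \ We have $q_{-1}\in\gamma$, and $q_n\in H_i$ exactly when $n<0$.
\end{lemma}

\begin{proof}
Let $X$ be the set of pairs $(K,j)$ such that $K$ is a rail meeting $\sigma_j$. It is finite, because $\gamma$ meets finitely many cells. We define two permutations of $X$. The first sends $(K,j)$ to $(s_jK,j)$, which lies in $X$ because $s_j$ fixes $\sigma_j$. The second sends $(K,j)$ to $(K,j')$, where $\sigma_{j'}$ is the next side in cyclic order that meets $K$. By (R2), $j'\neq j$. Let $\beta$ be the first permutation followed by the second, and put $(L_n,i_n)=\beta^n(L,i)$ for $n\in\mathbb Z$. This sequence has some period $N$, and
$$L_{n+1}=s_{i_n}L_n,\qquad i_{n+1}\neq i_n.$$

Define $w_n$ by $w_0=1$ and $w_{n+1}=w_ns_{i_n}$. Then $w_nL_n=L$ for all $n$, and (1) follows by periodicity.

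The arc $w_n\sigma_{i_n}=w_{n+1}\sigma_{i_n}$ lies in $M'_{t_n}$ and meets $w_nL_n=L$. By (R1), it does so in the unique point $q_n$ of $M'_{t_n}\cap L$. In particular $q_{n-1}\in w_n\sigma_{i_{n-1}}$ and $q_{n+1}\in w_{n+1}\sigma_{i_{n+1}}$. Since $i_{n\pm1}\neq i_n$ and rails contain no centers, \eqref{convex} gives
$$q_{n-1}\in w_nH_{i_n},\qquad q_{n+1}\in w_{n+1}H_{i_n}=t_nw_nH_{i_n}.$$
These are the two half-spaces of $M'_{t_n}$. So the arc of $L$ from $q_{n-1}$ to $q_{n+1}$ has $q_n$ in its interior. As this holds for every $n$ and $L$ is a tree, (2) follows.

Taking $n=0$ above gives $q_{-1}\in\gamma\cap H_i$ and $q_1\in s_iH_i$. The line in (2) meets $M'_{s_i}$ only at $q_0$, which proves (3).
\end{proof}

\begin{proposition} \label{corner}
Suppose that $\sigma_i$ contains a spoke $z_0$ of a cell $Q$ with label $m\geq3$. Then the center of $Q$ is a corner of $\gamma$, and the other side at this corner contains a spoke of $Q$ next to $z_0$.
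\end{proposition}

\begin{proof}
Number the spokes of $Q$ cyclically, so that $z_1$ points into $H_i$. Let $r$ and $t$ be the reflections fixing $z_{-1}$ and $z_1$, respectively. Since $m\geq3$, the reflections $r,s_i,t$ are distinct, and one of the two rails of $M'_r$ crosses $z_0$ and $z_1$ in succession. Apply Lemma~\ref{billiard} to this rail $L$. Note that $q_0$ is the point $L\cap z_0$.

The points $q_n$ are distinct, so the reflections $t_n$ are distinct. As $t_{jN}=g^jt_0g^{-j}$, the element $g$ has infinite order. It preserves $L$, so it commutes with $r$.

Now look at $\Sigma$. There the path $(w_n)$ crosses $M_{s_i}=M_{t_0}$ exactly once, between $w_0$ and $w_1$. Hence $M_{s_i}$ separates $g^{-j}=w_{-jN}$ from $g^j=w_{jN}$ for every $j\geq1$. The reflections $r,s_i,t$ lie in the finite stabilizer of $Q$, so by Lemma~\ref{together} the wall $M_t$ also separates these vertices when $j$ is large. The path must cross $M_t$, and thus $t=t_n$ for some $n$.

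Return to $\Sigma'$. By (R1), $q_n$ is the point $L\cap z_1$. This point lies in $H_i$, so $n<0$. Therefore $q_{-1}$ lies on the arc of $L$ from $q_n$ to $q_0$, and differs from $q_0$. This arc is the part of the chord between $z_1$ and $z_0$, and its interior meets no wall. It follows that $q_{-1}=q_n$.

Thus $\gamma$ contains an interior point of $z_1$. So some side other than $\sigma_i$ contains all of $z_1$, and this side meets $\sigma_i$ at the center of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cmatch}]
By Proposition~\ref{corner}, two consecutive spokes of a side either share the midpoint of a $1$-cell or are opposite spokes of a cell with label $2$. In both cases they have the same type. At a corner $p_e$, the spokes of the two sides are next to each other. This follows from Proposition~\ref{corner} if the label is at least $3$, and from the fact that they lie on different walls if the label is $2$. Their types are therefore the two ends of $\phi(e)$.
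\end{proof}

\section{Assembling the circuits}

We first see what Theorem~\ref{cmatch} says about arbitrary circuits. Call a set of edges {\it closed} if every vertex lies on an even number of them.

\begin{lemma} \label{closed}
Both $\phi$ and $\phi^{-1}$ take closed sets to closed sets, and edge sets of circuits to edge sets of circuits.
\end{lemma}

\begin{proof}
Every closed set is a sum of circuits modulo $2$, and cutting along chords shows that it is a sum of achordal circuits. By Theorem~\ref{cmatch}, $\phi$ takes an achordal circuit to a closed walk without repeated edges. So $\phi$ preserves closed sets, and by symmetry so does $\phi^{-1}$. The circuits are the minimal nonempty closed sets.
\end{proof}

\begin{lemma} \label{fan}
Let $a$ and $b$ be neighbors of $s$ in $\sv$, joined by a path $P$ which avoids $s$. Then $P$ contains neighbors $a=a_0,a_1,\dots,a_n=b$ of $s$ such that for each $j<n$, the edges $[sa_j]$ and $[sa_{j+1}]$ lie on a common achordal circuit.
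\end{lemma}

\begin{proof}
Take a shortest path from $a$ to $b$ whose vertices all lie on $P$, and list the neighbors of $s$ along it. The subpath between two successive neighbors forms an achordal circuit with $s$.
\end{proof}

Each achordal circuit through an edge $e$ gives a bijection from the ends of $e$ to the ends of $\phi(e)$. Call $e$ {\it coherent} if these bijections all agree. An even edge $e=[st]$ is always coherent: $\phi_C(s)$ is the type of one of the two spokes of $M'_s$ at $p_e$, and opposite spokes have the same type when the label is even.

\begin{lemma} \label{coherent}
After finitely many twists of $S$ along odd edges, every edge is coherent.
\end{lemma}

\begin{proof}
Let $e=[st]$ be an incoherent edge, necessarily odd. Every achordal circuit meets exactly one component of $\sv\setminus\{s,t\}$, since a circuit meeting two would have $e$ as a chord.

We claim that $\phi_C(s)=\phi_D(s)$ whenever $C$ and $D$ are achordal circuits through $e$ which meet the same component. Let $a$ and $b$ be the neighbors of $s$ other than $t$ on $C$ and $D$. Apply Lemma~\ref{fan} to a path joining them in that component. By Theorem~\ref{cmatch}, the edges $\phi([sa_j])$ form a connected subgraph of $\sv'$ containing both $\phi_C(s)$ and $\phi_D(s)$. None of these edges is $\phi(e)$. If the claim failed, adding $\phi(e)$ to this subgraph would create a circuit. Its preimage under $\phi$ would consist of edges at $s$, and could not be a circuit. This contradicts Lemma~\ref{closed}, and proves the claim.

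Fix an end $x$ of $\phi(e)$. Let $T$ be the union of those components which meet an achordal circuit $C$ through $e$ with $\phi_C(s)\neq x$. Twist $T$ along $e$, and write $\Delta=\Delta_{\{s,t\}}$. The new system is two-dimensional by Lemma~\ref{twodim}. Its achordal circuits are the old ones which miss $T$, together with the conjugates $\Delta C\Delta$ of the old ones which meet $T$. The sides of $\Delta C\Delta$ are the translates by $\Delta$ of the sides of $C$, so
$$\phi_{\Delta C\Delta}(\Delta v\Delta)=\phi_C(v)\qquad\text{for each vertex $v$ of $C$.}$$
Since $\Delta$ exchanges $s$ and $t$, the claim shows that every achordal circuit through $e$ now sends $s$ to $x$. So $e$ has become coherent.

Any other edge has an end outside $\{s,t\}$, so the achordal circuits through it either all meet $T$ or all miss $T$. Its coherence is thus unaffected, and the number of incoherent edges has dropped.
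\end{proof}

It remains to deal with cut vertices. A {\it block} of a diagram is a maximal connected subgraph which has at least one edge and has no cut vertex of its own. We use the following standard facts \cite[Section~3.1]{Di}. The blocks partition the edges, two distinct edges lying in the same block exactly when they lie on a common circuit. Two blocks share at most one vertex, and if they share $x$, then what is left of them after deleting $x$ lies in different components. By Lemma~\ref{closed}, $\phi$ induces a bijection $B\mapsto B'$ from the blocks of $\sv$ to those of $\sv'$.

The {\it color} of a vertex of $\sv$ or $\sv'$ is its conjugacy class in $W$. The same colors occur in both diagrams, and twisting does not change the color of a vertex. Two vertices of one diagram have the same color if and only if they are joined by a path of odd edges \cite[Chapter~IV, \S1.3, Proposition~3]{Bo}.

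\begin{lemma} \label{blocks}
If every edge of $\sv$ is coherent, then each block $B$ is isomorphic to $B'$ by a map preserving labels and colors.
\end{lemma}

\begin{proof}
Suppose that $B$ is a single edge $e$. The colors of the ends of $e$ are the classes of the reflections fixing $p_e$, and so are the colors of the ends of $\phi(e)$. The lemma follows in this case.

Otherwise each edge of $B$ lies on an achordal circuit in $B$, namely a shortest circuit through it. Any two neighbors in $B$ of a vertex $s\in B$ are joined in $B\setminus\{s\}$. By Lemma~\ref{fan} and coherence, $\phi_C(s)$ is therefore the same for all achordal circuits $C\subseteq B$ through $s$. This defines a map from the vertices of $B$ onto those of $B'$ which induces $\phi$ on edges. It preserves colors, because $\phi_C(s)$ is the type of a spoke of $M'_s$. If it identified two distinct vertices, then $\phi$ would take a simple path between them to a closed set, contrary to Lemma~\ref{closed}.
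\end{proof}

\begin{lemma} \label{gather}
In each block of a diagram $\sv$, choose one {\em base vertex} of every color occurring in that block. By twists along odd edges, which preserve each block together with its labels, colors, and base vertices, one can make all base vertices of the same color coincide.
\end{lemma}

\begin{proof}
Let $T$ be a union of components of $\sv\setminus\{x\}$, and let $y\notin T$ have the same color as $x$. A simple path of odd edges from $x$ to $y$ avoids $T$. Twisting $T$ along the successive edges of this path detaches $T$ from $x$ and attaches it to $y$. We call this {\it sliding} $T$ from $x$ to $y$. It preserves every block, and changes only how the blocks are joined at vertices of the color of $x$. We may therefore treat one color at a time.

Suppose that a nonempty family $\mathcal F$ of blocks has a common base vertex $v$. Let $B\notin\mathcal F$ be a block with a base vertex $b$ of the same color. We show how to add $B$ to the family.

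If $v\notin B$, take a simple path of odd edges from $v$ to $b$, and let $x$ be its first vertex in $B$. The component of $\sv\setminus\{x\}$ containing $B\setminus\{x\}$ does not contain $v$. Slide this component from $x$ to $v$, which moves no member of $\mathcal F$. So we may assume that $v\in B$.

If now $b\neq v$, slide all components of $\sv\setminus\{v\}$ that miss $B$ from $v$ to $b$. Then $b$ is a base vertex of $B$ and of every member of $\mathcal F$. Induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{coherent} and~\ref{blocks}, after twisting $\sv$ we may assume that corresponding blocks of $\sv$ and $\sv'$ are isomorphic as labeled, colored graphs. Choose base vertices which correspond under these isomorphisms, and apply Lemma~\ref{gather} to both diagrams.

In either resulting diagram, two blocks sharing a vertex also share the base vertex of its color. Since they share at most one vertex, the shared vertex is that base vertex. Each diagram is thus obtained from the disjoint union of its blocks by identifying the base vertices of each color, and then adding one isolated vertex for each color that occurs in no block. So the two diagrams are isomorphic. Reversing the twists made on $\sv'$, we obtain a sequence of twists from $\sv$ to a diagram isomorphic to $\sv'$.
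\end{proof}

\begin{proof}[Proof of Theorem~\ref{edgeconnected}]
The proof above uses only twists along odd edges. If $\sv$ is odd-edge-connected, the set $T$ in a twist along $[st]$ is either empty or all of $S\setminus\{s,t\}$. Such a twist does not change the isomorphism type of the diagram.
\end{proof}

\end{document}
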